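\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,enumerate,mathtools}
\usepackage{hyperref}

\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}{Corollary}
\renewcommand{\thecorollaryletter}{\Alph{corollaryletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{setting*}{Setting (H)}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\hh}{\widehat{h}}
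\newcommand{\Kb}{\overline{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[The sum of the heights of integral points]
{The sum of the heights of integral points on abelian varieties and the Geometric Lang-Vojta conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G05, 11G10, 11G50, 11J95, 11U09}
\keywords{integral point, geometric Lang-Vojta conjecture, abelian variety, primitive divisor, unlikely intersection}

\begin{abstract}
Let $A$ be an abelian variety without isotrivial factor over the function field $K$ of a compact Riemann surface, and let $D\subset A$ be an ample divisor containing no translate of a nonzero abelian subvariety. The Geometric Lang-Vojta inequality bounds the height of each $S$-integral point of $A\setminus D$ linearly in $\#S$. We prove that a linear bound holds for the sum of the heights of all these points. The largest possible number of $S$-integral points with $\#S=s$ is therefore of order $s^{r/(r+2)}$, where $r$ is the rank of $A(K)$, whereas the known height bounds give $O(s^{r/2})$. Under mild hypotheses we obtain an asymptotic formula. The set $S$ need only be finite in a small disc. The proofs rest on a primitive divisor theorem for Mordell-Weil groups of any rank, and on a counting form of the relative Mordell-Lang problem which holds for every abelian scheme over a curve.
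\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a compact Riemann surface with function field $K$. Let $A$ be an abelian variety over $K$, let $D\subset A$ be a reduced ample divisor, and let $\DD$ be its Zariski closure in a proper flat model $f\colon\cA\to B$. Each $P\in A(K)$ defines a section $\sigma_P$ of $f$. For $S\subset B$, the set of $(S,\DD)$-integral points is
\[
\Int(S)\coloneqq\{P\in A(K)\colon f(\sigma_P(B)\cap\DD)\subset S\}.
\]
Let $\hh$ be the quadratic part of the N\'eron-Tate height attached to $D$. Over the fixed base $B$, the Geometric Lang-Vojta conjecture for $A\setminus D$ predicts that
\begin{equation}\label{e:LV}
\hh(P)\le m(\#S+1)\qquad\text{for every } P\in\Int(S),
\end{equation}
with $m$ independent of $S$. This was proved by Hindry-Silverman \cite{HS} for elliptic curves, by Buium \cite{Buium} when the trace of $A$ is zero, and by Noguchi-Winkelmann \cite{NW} for constant families. Following Parshin \cite{Parshin}, Phung \cite{Phung} showed that when $D$ contains no translate of a nonzero abelian subvariety, the number of integral points modulo the trace grows polynomially in $s=\#(S\cap B_0)$, where $B_0$ is the complement of finitely many closed discs. Dolce \cite{Dolce} halved the exponent and obtained a linear height bound in that setting. G.~Gao \cite{GGao} has now proved \eqref{e:LV} for all $A$, together with Vojta's truncated inequality with its optimal constant.

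By counting lattice points, \eqref{e:LV} gives $O(s^{r/2})$ integral points modulo the trace, where $s=\#S$ and $r$ is the Mordell-Weil rank. To our knowledge no better exponent was known. Like the bounds of \cite{Phung,Dolce}, this one holds for the union of the sets $\Int(S)$ over all $S$ of cardinality $s$, and for that union the exponent $r/2$ cannot in general be lowered. It leaves open how many points can be integral for one and the same $S$.

We answer this question when $A$ has no isotrivial factor. Under the hypothesis on $D$ made by Parshin and Phung, the inequality \eqref{e:LV} remains true when its left side is \emph{summed over all integral points}. The number of integral points is then sublinear in $\#S$, however large the rank.

\subsection{The sum of the heights and the growth of integral points}
By a \emph{coset} we mean a translate of an abelian subvariety of $A_{\Kb}$.

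\begin{setting*}
The abelian variety $A$ has dimension $n\ge1$ and no isotrivial factor, i.e., $\Tr_{\Kb/\C}(A_{\Kb})=0$. The divisor $D$ is reduced and ample. We denote by $r$ the rank of $A(K)$, which is finitely generated by the Lang-N\'eron theorem. We fix a finite set $T\subset B$ outside which $\cA$ is an abelian scheme, and a nonempty open set $U\subset B$ whose boundary has measure zero.
\end{setting*}

One may take $U=B$, or $U=B_0$, or any small disc. We put
\[
N_U(s)\coloneqq\sup\{\#\Int(S)\colon S\subset B,\ \#(S\cap U)\le s\}.
\]
We say that $D$ satisfies (P) if $D_{\Kb}$ contains no coset of positive dimension. This is automatic when $A$ is geometrically simple.

\begin{theoremletter}\label{t:sum}
In Setting \emph{(H)}, suppose that $D$ satisfies \emph{(P)}. There exists $m>0$ such that for every $S\subset B$ with $S\cap U$ finite,
\begin{equation}\label{e:sum}
\sum_{P\in\Int(S)}\bigl(\hh(P)+1\bigr)\le m\bigl(\#(S\cap U)+1\bigr).
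\end{equation}
If $r\ge1$, there exist $c_1,c_2>0$ such that for all large $s$,
\[
c_1\,s^{r/(r+2)}\le N_U(s)\le c_2\,s^{r/(r+2)}.
\]
\end{theoremletter}

To describe the leading constant, let $\omega$ be the Betti form on $\cA|_{B\setminus T}$ whose class on the fibers is $c_1(D)$, and let
\[
q_U(P)\coloneqq\int_{U\setminus T}\sigma_P^*\omega
\]
be the partial canonical height of Xie-Yuan. It is a positive definite quadratic form on $A(K)\otimes\R$, and $q_B=\hh$ (see \cite{XY}). Let
\[
\kappa_U\coloneqq \#A(K)_{\mathrm{tors}}\cdot v_r\cdot(\det q_U)^{-1/2},
\]
where $v_r$ is the volume of the unit ball of $\R^r$ and the determinant is taken in a basis of $A(K)$ modulo torsion. Let $\Aut(A,D)$ be the finite group of $K$-automorphisms of the variety $A$ which preserve $D$.

\begin{theoremletter}\label{t:asymptotic}
In Setting \emph{(H)}, suppose that $n\ge2$ and that $A(K)$ is Zariski dense. Suppose that $D$ is normal, satisfies \emph{(P)}, and has trivial stabilizer in $A_{\Kb}$. Let $w=\#\Aut(A,D)$. Then, as $s\to\infty$,
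\[
N_U(s)\sim\kappa_U^{2/(r+2)}\Bigl(\frac{r+2}{r}\,w\,s\Bigr)^{r/(r+2)}.
\]
\end{theoremletter}

An example is a curve of genus $2$ embedded in its Jacobian, when the latter is geometrically simple, nonisotrivial and of positive rank. Without (P), we still obtain an exponent which is bounded independently of the rank.

\begin{corollaryletter}\label{c:ample}
In Setting \emph{(H)}, we have $N_U(s)=O(s^{nr/(r+2)})$. In particular $N_U(s)=O(s^{\dim A})$.
\end{corollaryletter}

\subsection{Primitive places}
For a closed subset $Z\subset A$ with Zariski closure $\ZZ\subset\cA$, write
\[
I(P,Z)\coloneqq\{t\in B\setminus T\colon\sigma_P(t)\in\ZZ\},\qquad I(P)\coloneqq I(P,D).
\]
The results above hold because the sets $I(P)$ are almost disjoint, apart from the coincidences caused by the symmetries of $D$. Given a relation $\RR\subset A_{\Kb}\times A_{\Kb}$, we call $t\in I(P)$ \emph{primitive for $P$} (modulo $\RR$) if
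\[
Q\in A(K)\setminus D,\quad \hh(Q)\le\hh(P),\quad t\in I(Q)\qquad\Longrightarrow\qquad(P,Q)\in\RR .
\]

\begin{theoremletter}\label{t:primitive}
In Setting \emph{(H)}, suppose that $n\ge2$ and that $D$ is geometrically irreducible. There is a finite union $\RR$ of cosets of $A\times A$, each finite over both factors, with the following property. For every $\eps>0$ there is a proper Zariski closed subset $Z_\eps\subset A$ such that every $P\in A(K)\setminus Z_\eps$ has at least $(1-\eps)q_U(P)$ primitive places in $U$.

If $D$ is normal with trivial stabilizer, one can take for $\RR$ the union of the graphs of the elements of $\Aut(A,D)$.
\end{theoremletter}

Condition (P) is not needed here. When $A$ is geometrically simple, $Z_\eps$ contains only finitely many points of $A(K)$. Theorem~\ref{t:primitive} is thus an analogue of Zsigmondy's theorem for a whole Mordell-Weil group. For sequences of multiples of one point on an elliptic curve over a function field, primitive divisors were obtained in \cite{IMSSS}; see also \cite{Slob}.

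\begin{corollaryletter}\label{c:vojta}
Under the hypotheses of Theorem~\ref{t:primitive}, there is an integer $w$, independent of $\eps$, such that every finite set $\Sigma\subset A(K)\setminus Z_\eps$ satisfies
\begin{equation}\label{e:vojta}
(1-\eps)\sum_{P\in\Sigma}q_U(P)\le w\cdot\#\Bigl(U\cap\bigcup_{P\in\Sigma}I(P)\Bigr).
\end{equation}
If $D$ is normal with trivial stabilizer, one can take $w=\#\Aut(A,D)$.
\end{corollaryletter}

This is Vojta's truncated inequality for arbitrarily many points at once. The case of one point is Gao's theorem, which we use. His inequalities on $A\times A$ also show that $I(P)\cap I(Q)$ has $o(\hh(P)+\hh(Q))$ elements for a generic pair. That does not suffice for \eqref{e:vojta}, since $P$ must be compared with about $\hh(P)^{r/2}$ points $Q$ at the same time.

\subsection{Unlikely intersections of sections with subvarieties}
The main new ingredient treats all sections of bounded size together. Here $A$ is an arbitrary abelian variety over $K$. If $V\subset A_{\Kb}$ is closed, we say that $P$ \emph{meets $V$ above $t$} if, for some finite cover $B'\to B$ over whose function field $V$ is defined, the section $\sigma_P$ meets the closure of $V$ at a point of $B'$ above $t$.

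\begin{definition}\label{d:likely}
Let $Z\subset A$ be closed, $P\in A(K)$ and $t\in I(P,Z)$. The pair $(P,t)$ is \emph{likely} for $Z$ if there exist an abelian subvariety $H\subset A_{\Kb}$ and an irreducible closed subset
\[
V\subset Z_{\Kb}\cap(P+H),\qquad\dim V\ge\dim H-1,
\]
such that $P$ meets $V$ above $t$. Otherwise $(P,t)$ is \emph{unlikely}.
\end{definition}

In a likely pair, either $P\in Z$ or a section of the family $P+H$ meets a divisor of that family, as it should for dimension reasons.

\begin{theoremletter}\label{t:sparse}
Let $A$ be any abelian variety over $K$, let $Z\subset A$ be closed, and let $\gamma_1,\dots,\gamma_k\in A(K)$. Let $\Omega\subset B\setminus T$ be compact and let $\eps>0$. There exists $c>0$ with the following property. For every $R\ge1$, at most $cR^{\eps}$ points $t\in\Omega$ belong to an unlikely pair $(P,t)$ with
\[
P=a_1\gamma_1+\dots+a_k\gamma_k,\qquad a_i\in\Z,\quad|a_i|\le R.
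\]
\end{theoremletter}

The Zilber-Pink philosophy suggests that only finitely many $t$ occur in unlikely pairs. This is a relative Mordell-Lang problem; see \cite[Section~7.1]{BCGT} for a related conjecture and recent results. We do not prove finiteness.

The proof follows the strategy of Pila-Zannier \cite{PZ}. As in Masser-Zannier \cite{MZ} and Barroero-Capuano \cite{BC}, the coefficients $a_i$ are coordinates of integer points on a definable set. As in Habegger-Pila \cite{HP}, we count values of $t$ and not the integer points themselves. What is particular to our argument is Proposition~\ref{p:arc}: an algebraic arc through a \emph{single} integer point, along which $t$ varies, already forces the corresponding pair to be likely.

Theorem~\ref{t:primitive} follows by applying Theorem~\ref{t:sparse} to $D\times D\subset A\times A$. A point of size $R$ meets $\DD$ at about $R^2$ places. This lower bound plays the role that Galois orbits usually play in the Pila-Zannier strategy, so we need no bound for the arithmetic height of $t$.

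\section{Further applications and remarks}

\subsection{Distribution of the intersection locus}
Phung \cite[Theorem~D]{Phung} studied the limit points of the union of the sets $I(P)$. We can count this union. Let $\nu(U)$ be $1/r$ times the trace of $q_U$ with respect to $\hh$. It is the mass of $U$ for a probability measure $\nu$ on $B$ with a smooth density outside $T$.

\begin{corollaryletter}\label{c:locus}
Under the hypotheses of Theorem~\ref{t:asymptotic}, as $X\to\infty$,
\[
\#\{t\in U\colon t\in I(P)\text{ for some }P\in A(K)\setminus D\text{ with }\hh(P)\le X\}
\sim\frac{r\,\kappa_B}{(r+2)\,w}\,\nu(U)\,X^{1+r/2}.
\]
\end{corollaryletter}

For the distribution of the torsion values of one section of an elliptic scheme, see \cite{CDMZ}. For the equidistribution of the individual sets $I(P)$, see \cite{GGao}.

\subsection{The role of the hypothesis (P)}
Let $E$ be a nonisotrivial elliptic curve of rank $\rho\ge1$. Take $A=E^n$ with the product model, and let $D$ be the union of the $n$ divisors $\{x_i=0\}$. A point is integral exactly when all its coordinates are. By Theorem~\ref{t:sum} for $E$, the function $N_U(s)$ has order $s^{n\rho/(\rho+2)}$. Hence Theorem~\ref{t:sum} fails without (P) when $n\ge2$. Since $\rho$ can be made arbitrarily large by enlarging $K$, the exponent $\dim A$ in Corollary~\ref{c:ample} is the best one that depends only on the dimension.

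\subsection{Other remarks}
The constants in this paper are ineffective, and they depend on $B$, $\cA$, $\DD$ and $U$. Theorem~\ref{t:sparse} allows an arbitrary trace, but we do not prove analogues of the other results for abelian varieties with an isotrivial factor. In that case translations by the trace move the sets $I(P)$ continuously, and our proof of Proposition~\ref{p:finite} does not apply.

\section{Preliminaries}\label{s:prelim}

\subsection{Conventions}
Abelian subvarieties, quotients and powers of $A$ are always given their abelian scheme models over $B\setminus T$. They have no isotrivial factor if $A$ has none. A finite extension $K'/K$ corresponds to a cover $\pi\colon B'\to B$. Passing to $K'$ replaces $U$, $T$, $S$ and $I(P,Z)$ by their preimages under $\pi$, and multiplies heights by $[K':K]$.

In Setting (H), the forms $q_U$ attached to different open sets and different ample divisors are comparable, since all are positive definite. Only finitely many points of $A(K)$ have bounded height, and
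\begin{equation}\label{e:lattice}
\#\{P\in A(K)\colon q_U(P)\le X\}\sim\kappa_UX^{r/2}.
\end{equation}
Since $\#I(P)$ is at most a Weil height attached to $D$, we also have
\begin{equation}\label{e:upper}
\#I(P)\ll\hh(P)+1\qquad(P\in A(K)\setminus D).
\end{equation}

\begin{lemma}\label{l:count}
Let $\Gamma$ be a fixed translate of a subgroup of $A(K)$ of rank at most $\rho$. If $\Sigma\subset\Gamma$ and $\sum_{P\in\Sigma}\hh(P)\le Y$ with $Y\ge1$, then $\#\Sigma\ll Y^{\rho/(\rho+2)}$.
\end{lemma}

\begin{proof}
For $X\ge1$, the set $\Sigma$ has $O(X^{\rho/2})$ points of height at most $X$ and at most $Y/X$ others. Take $X=Y^{2/(\rho+2)}$.
\end{proof}

\subsection{Diophantine results}
We use three known theorems. In all three, $A$ has no isotrivial factor.

\begin{theorem}[Faltings \cite{Faltings}]\label{t:ML}
The Zariski closure of any subset $\Sigma\subset A(K)$ is a finite union of cosets $P+H$, with $P\in\Sigma$ and $H$ defined over $K$.
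\end{theorem}

For an irreducible closed set $W\subset A_{\Kb}$, let $\langle W\rangle$ be the smallest translate of an abelian subvariety by a torsion point which contains $W$. The \emph{defect} of $W$ is $\dim\langle W\rangle-\dim W$. If $W\subset Z$, then $W$ is \emph{optimal} in $Z$ when every irreducible closed $W'$ with $W\subsetneq W'\subset Z$ has larger defect.

\begin{theorem}[Barroero-Dill]\label{t:ZP}
An irreducible closed subset of $A_{\Kb}$ contains only finitely many optimal subvarieties.
\end{theorem}

\begin{proof}
The $\Kb/\overline{\Q}$-trace of $A_{\Kb}$ is zero, so \cite[Corollary~1.7]{BD} applies.
\end{proof}

\begin{theorem}[G.~Gao]\label{t:gao}
In Setting \emph{(H)}, let $Y\subset A$ be closed of codimension at least $2$ and let $\eps>0$. For all $P\in A(K)$ outside a proper Zariski closed subset of $A$,
\[
(1-\eps)q_U(P)\le\#(I(P)\cap U)\le(1+\eps)q_U(P),\qquad\#I(P,Y)\le\eps\,\hh(P).
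\]
\end{theorem}

\begin{proof}
By \cite[Proposition~1.11]{GGao}, these inequalities hold for all but finitely many terms of any sequence whose heights tend to infinity and all of whose infinite subsequences are Zariski dense. By Theorem~\ref{t:ML}, the second condition means that the sequence has only finitely many terms in each of countably many proper cosets. Hence every Zariski dense subset of $A(K)$ contains such a sequence. The set where the inequalities fail is therefore not dense.
\end{proof}

\subsection{Point counting}
\emph{Definable} means definable in the o-minimal structure $\R_{\mathrm{an}}$. A continuous definable function on $[0,1]$ has a convergent Puiseux expansion at $0$ (see \cite{vdD}). A \emph{block} of dimension $d$ is a connected definable $C^1$ submanifold of $\R^N$ of dimension $d$ which is contained in a semialgebraic $C^1$ submanifold of dimension $d$. We use the following form of the Pila-Wilkie theorem \cite{PW}.

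\begin{theorem}[{Pila \cite[Theorem~3.6]{Pila}}]\label{t:pila}
Let $C\subset\R^N$ be definable and let $\eps>0$. There exist finitely many definable families of blocks contained in $C$ such that for every $R\ge1$, the points of $C\cap\Z^N$ of norm at most $R$ lie in $O(R^\eps)$ members of these families.
\end{theorem}

\subsection{Functional transcendence}\label{s:AS}
Here $A$ is arbitrary. Let $\Delta\subset B\setminus T$ be a closed disc. Choose a polarization of type $\delta$ and a symplectic basis of the homology of the fibers over a neighborhood of $\Delta$. This gives uniformizations
\[
\exp_t\colon\C^n\longrightarrow\cA_t=\C^n/\Pi(t)\Z^{2n},\qquad\Pi(t)=(\delta\ \ \tau(t)),
\]
which are holomorphic in $t$. We keep the symbols $\exp_t$ and $\Pi$ for the powers of $A$.

Let $t(z)$ be a nonconstant holomorphic germ at $z=0$ with $t(0)\in\Delta$. It embeds $K$ in the algebraically closed field $\MM$ of convergent Puiseux series in $z$. We take $\Kb$ inside $\MM$, and we let $F\subset\MM$ be the algebraic closure of the field generated by $K$ and the entries of $\tau(t(z))$.

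An abelian subvariety $G\subset A^m_{\Kb}$ is the image of an endomorphism. After a finite base change this endomorphism extends to the abelian scheme, and it acts on homology by a constant matrix. So there is a fixed sublattice $M_G\subset\Z^{2nm}$ such that the fibers of $G$ satisfy
\begin{equation}\label{e:lie}
\Lie G_z=\Pi(t(z))\,(M_G\otimes\R)
\end{equation}
for all small $z$, including $z=0$.

\begin{theorem}[Z.~Gao]\label{t:AS}
Let $\mathbf u(z)\in\C^{nm}$ be a holomorphic germ and let $\mathbf x=\exp_{t(z)}\mathbf u(z)\in A^m(\MM)$. There exist an abelian subvariety $G\subset A^m_{\Kb}$ and a vector $\beta\in\R^{2nm}$ such that
\[
\mathbf u(z)-\Pi(t(z))\beta\in\Lie G_z\quad\text{for all small }z,\qquad\trdeg_FF(\mathbf u,\mathbf x)\ge\dim G.
\]
\end{theorem}

\begin{proof}
This is a case of the mixed Ax-Schanuel theorem \cite[Theorem~1.1]{ZGao20}. We explain the translation. If $\tau$ and $\mathbf u$ are constant, take $G=0$. Otherwise add a level structure and map $\mathbf x$ to the universal abelian variety. Let $\mathcal W$ be the smallest bi-algebraic subvariety containing the image of this germ. The cited theorem gives
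\[
\trdeg_\C F(\mathbf u,\mathbf x)\ge1+\dim\mathcal W.
\]
The image $Y$ of $\mathcal W$ in the moduli space is bi-algebraic. Over a finite cover of $Y$, the variety $\mathcal W$ is a translate of an abelian subscheme by the sum of a torsion section and a constant section (\cite[Proposition~1.1]{ZGao17}, \cite[Section~3]{ZGao20}). Such sections have constant real coordinates in a basis of the period lattice. Pulling back, we obtain $G$ and $\beta$, and $\dim\mathcal W=\dim Y+\dim G$. Since $Y$ is bi-algebraic, $\trdeg_\C\C(\tau)\le\dim Y$. Thus $\trdeg_\C F\le\dim Y+1$, and the inequality follows.
\end{proof}

\section{Proof of Theorem \ref{t:sparse}}

Keep the notation of Section~\ref{s:AS}. Choose holomorphic maps $\ell_i$ near $\Delta$ with $\exp_t\ell_i(t)=\sigma_{\gamma_i}(t)$. For $\xi=(a,b)\in\C^k\times\C^{2n}$, put
\[
\Lambda(t,\xi)\coloneqq a_1\ell_1(t)+\dots+a_k\ell_k(t)+\Pi(t)b\in\C^n.
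\]
If $\xi$ has integer coordinates, then $\exp_t\Lambda(t,\xi)=\sigma_P(t)$ with $P=\sum a_i\gamma_i$.

\subsection{Arcs through an integer point}

\begin{proposition}\label{p:arc}
Let $t(z)$ and $\xi(z)=(a(z),b(z))$ be holomorphic germs at $0$, with $t$ nonconstant and $t(0)\in\Delta$. Suppose that the coordinates of $\xi$ are algebraic over $\C(z)$, that $\xi(0)\in\Z^{k+2n}$, and that
\[
x(z)\coloneqq\exp_{t(z)}\Lambda(t(z),\xi(z))\in\ZZ\qquad\text{for all small }z.
\]
Let $P=\sum a_i(0)\gamma_i$. Then the pair $(P,t(0))$ is likely for $Z$.
\end{proposition}

\begin{proof}
We regard $\ell_i$ and $\Pi$ as functions of $z$. Put $u=\Lambda(t(z),\xi(z))$ and
\[
\mathbf u=(\ell_1,\dots,\ell_k,u),\qquad\mathbf x=(\gamma_1,\dots,\gamma_k,x)\in A^{k+1}(\MM).
\]
Let $G\subset A^{k+1}_{\Kb}$ and $\beta$ be given by Theorem~\ref{t:AS}, and let $d=\dim G$. Consider the homomorphism
\[
\lambda\colon A^{k+1}\to A,\qquad(y_1,\dots,y_k,y)\mapsto y-\sum a_i(0)y_i,
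\]
and set $H\coloneqq\lambda(G)$. Let $V\subset Z_{\Kb}$ be the Zariski closure over $\Kb$ of the point $x\in Z(\MM)$. Since $x(0)=\sigma_P(t(0))$, the point $P$ meets $V$ above $t(0)$. It remains to check the two other conditions of Definition~\ref{d:likely}.

\smallskip
\emph{Step 1: $\dim V\ge\dim H-1$.}
By \eqref{e:lie}, we can choose vectors $e_1(z),\dots,e_d(z)$ in $\Pi M_G$ which form a complex basis of $\Lie G_z$ at $z=0$, hence for all small $z$. Their entries lie in $F$. Write
\[
\mathbf u=\Pi\beta+y_1e_1+\dots+y_de_d,\qquad y_j\in\MM.
\]
Let $L_z\colon(\C^n)^{k+1}\to\C^n$ be the linear map $(v_1,\dots,v_k,v)\mapsto v-\sum a_i(z)v_i$. The definition of $u$ says that $L_z\mathbf u=\Pi b$, that is,
\begin{equation}\label{e:system}
\sum_{j=1}^dy_j\,L_ze_j=\Pi b-L_z\Pi\beta.
\end{equation}
This is a linear system in $y_1,\dots,y_d$ with coefficients in $F(\xi)$, and $\trdeg_FF(\xi)\le1$. The matrix of the system is holomorphic at $z=0$. Since $L_0$ is the differential of $\lambda$, its rank at $z=0$ equals
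\[
\dim L_0(\Lie G_0)=\dim\Lie H_0=\dim H.
\]
Its rank over $F(\xi)$ is therefore at least $\dim H$. It follows that
\[
\trdeg_FF(\mathbf u)\le1+d-\dim H.
\]
The $\gamma_i$ are defined over $K$, so Theorem~\ref{t:AS} gives $\trdeg_FF(\mathbf u,x)\ge d$. Hence
\[
\dim V=\trdeg_{\Kb}\Kb(x)\ge\trdeg_{F(\mathbf u)}F(\mathbf u,x)\ge\dim H-1.
\]

\smallskip
\emph{Step 2: $V\subset P+H$.}
We have $x-P=\lambda(\mathbf x)=\exp_{t(z)}(L_0\mathbf u(z))$. Moreover $L_0\mathbf u(z)\in\Pi\beta'+\Lie H_z$ for a constant vector $\beta'\in\R^{2n}$. At $z=0$ we have $L_0\mathbf u(0)=\Pi(t(0))b(0)$. Since $\Pi(t(0))\colon\R^{2n}\to\C^n$ is bijective, \eqref{e:lie} gives $\beta'-b(0)\in M_H\otimes\R$. Thus $L_0\mathbf u(z)\in\Pi b(0)+\Lie H_z$ for all small $z$. As $b(0)$ is integral, $x-P\in H(\MM)$. Hence $V\subset P+H$.
\end{proof}

\subsection{Counting the unlikely places}

\begin{proof}[Proof of Theorem \ref{t:sparse}]
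By compactness we may suppose that $\Omega$ is a closed disc $\Delta$ as above. Choose $c_0$ such that for all $t\in\Delta$, the map $\exp_t$ sends the ball $\{|u|\le c_0\}$ onto $\cA_t$. The set
\[
\XX\coloneqq\{(t,\xi)\in\Delta\times\R^{k+2n}\colon|\Lambda(t,\xi)|\le c_0,\ \exp_t\Lambda(t,\xi)\in\ZZ\}
\]
is definable, because analytic functions enter its definition only on compact sets. Let $\XX'\subset\XX$ be the union of the finite fibers of the projection $(t,\xi)\mapsto\xi$. It is definable. By cell decomposition, it is a finite union of graphs of continuous definable maps $\phi_j\colon C_j\to\Delta$ with $C_j\subset\R^{k+2n}$.

Let $(P,t_0)$ be unlikely, with $t_0\in\Delta$, $P=\sum a_i\gamma_i$ and $|a_i|\le R$. There exists $b\in\Z^{2n}$ such that $(t_0,\xi_0)\in\XX$ for $\xi_0=(a,b)$, and then $|\xi_0|\ll R$. We have $P\notin Z$, for otherwise the pair would be likely with $H=0$. So $I(P,Z)$ is finite and $(t_0,\xi_0)\in\XX'$. Thus $t_0=\phi_j(\xi_0)$ for some $j$.

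By Theorem~\ref{t:pila}, the integer points of $C_j$ of norm $O(R)$ lie in $O(R^\eps)$ blocks $Y\subset C_j$ taken from finitely many definable families. Call $t$ \emph{dominant} for $Y$ if $Y\cap\phi_j^{-1}(t)$ has the same dimension as $Y$. A block has finitely many dominant values. By uniform finiteness in definable families, their number is bounded independently of $Y$ and $R$. It therefore suffices to show that $t_0$ is dominant for any such block $Y$ containing $\xi_0$.

Suppose it is not. Then $d=\dim Y\ge1$. Choose a semialgebraic chart $\psi\colon(\R^d,0)\to(Y,\xi_0)$. The set $\{\phi_j\circ\psi=t_0\}$ has measure zero, so it cannot contain an initial segment of every ray from the origin. Choose $v\in\R^d$ such that $\phi_j(\psi(zv))$ is constant on no interval $[0,\eta]$ with $\eta>0$. For a suitable integer $N\ge1$, the functions
\[
\xi(z)=\psi(z^Nv),\qquad t(z)=\phi_j(\xi(z))
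\]
are given by convergent power series for small $z\ge0$. The germ $t$ is nonconstant, and the coordinates of $\xi$ are algebraic over $\C(z)$. The relation $\exp_{t(z)}\Lambda(t(z),\xi(z))\in\ZZ$ holds for small real $z\ge0$, hence for small complex $z$. By Proposition~\ref{p:arc}, the pair $(P,t_0)$ is likely. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:primitive}}

\subsection{The likely intersections}
We first show that finitely many subvarieties account for all likely pairs. Adjoining generators of the Mordell-Weil group as extra coordinates is the usual way of passing from Zilber-Pink statements to Mordell-Lang statements (cf.~\cite{Zilber}).

\begin{proposition}\label{p:finite}
Suppose that $A$ has no isotrivial factor and let $Z\subset A$ be closed. There is a finite list of pairs $(W,C)$, where $C$ is a coset and $W\subset Z_{\Kb}\cap C$ is irreducible and closed of codimension at most $1$ in $C$, with the following property. For every likely pair $(P,t)$ with $P\in A(K)$, some $(W,C)$ in the list satisfies one of the following:
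\begin{enumerate}[\rm (i)]
\item $W=C$, and $P$ meets $W$ above $t$;
\item $W\ne C$, and $P\in C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma=(\gamma_1,\dots,\gamma_k)$ be a system of generators of $A(K)$ and let $e=\dim\langle\gamma\rangle$. For an irreducible closed $W\subset A_{\Kb}$, the projection of $\langle\{\gamma\}\times W\rangle\subset A^k\times A$ to $A^k$ is $\langle\gamma\rangle$. Its fiber above $\gamma$ is a finite disjoint union of cosets of dimension $\dim\langle\{\gamma\}\times W\rangle-e$. Let $C(W)$ be the one which contains $W$, and put
\[
d(W)\coloneqq\dim C(W)-\dim W.
\]
The defect of $\{\gamma\}\times W$ is $e+d(W)$, and $W\subset W'$ implies $C(W)\subset C(W')$. The list consists of the pairs $(W,C(W))$ such that $d(W)\le1$ and $\{\gamma\}\times W$ is optimal in an irreducible component of $\{\gamma\}\times Z_{\Kb}$. It is finite by Theorem~\ref{t:ZP} applied to $A^{k+1}$.

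Let $(P,t)$ be likely, with $P=\sum a_i\gamma_i$, and let $H,V$ be as in Definition~\ref{d:likely}. The algebraic subgroup $\{(y_1,\dots,y_k,y)\colon y-\sum a_iy_i\in H\}$ contains $\{\gamma\}\times V$. Hence $C(V)\subset P+H$ and $d(V)\le1$. Inside a component of $Z_{\Kb}$ containing $V$, choose $W\supset V$ maximal among the irreducible closed sets with $d(W)\le d(V)$. Then $(W,C(W))$ is in the list. If $d(W)=0$, we are in case (i). Otherwise $d(V)=1$, so $\dim C(V)\ge\dim H$ and $C(V)=P+H$. Then $P\in C(W)$, which is case (ii).
\end{proof}

\subsection{Cosets meeting $D\times D$ in codimension one}
Let $p_1,p_2\colon A\times A\to A$ be the projections.

\begin{lemma}\label{l:correspondence}
Let $n\ge2$ and let $D$ be geometrically irreducible and ample. Let $C$ be a coset of $A\times A$ with $p_1(C)=A$ and $p_2(C)\not\subset D$. Suppose that $C\cap(D\times D)$ contains an irreducible closed set $W$ of codimension $1$ in $C$. Then $C$ is finite and surjective over both factors. If $D$ is normal with trivial stabilizer, then $C$ is the graph of an automorphism of $A_{\Kb}$ preserving $D$.
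\end{lemma}

\begin{proof}
Let $C$ be a translate of $H$, and let $N_i$ be the kernel of $p_i|_H$. The sets $E_i=C\cap p_i^{-1}(D)$ are proper closed subsets of $C$, so $W$ is an irreducible component of both. Since $E_2$ is stable under $N_2$, its component $W$ is stable under the neutral component $N_2^0$. We have $\dim p_1(W)\ge\dim W-\dim N_1=n-1$, so $p_1(W)=D$. Thus $D$ is stable under the connected group $p_1(N_2^0)$, which must be trivial because $D$ is ample. As $N_1\cap N_2=0$, we get $N_2^0=0$. Hence $\dim C\le n$. Since $p_1(C)=A$, both projections of $C$ are finite, \'etale and surjective.

Suppose that $D$ is normal. Then each $E_i$ is normal. It is connected, being an ample divisor in dimension at least $2$. So $E_1=W=E_2$. This set is stable under $N_1$, so $D=p_2(W)$ is stable under $p_2(N_1)$. If the stabilizer of $D$ is trivial, then $N_1\subset N_2$ and hence $N_1=0$. In the same way $N_2=0$. So $C$ is the graph of an automorphism, which preserves $D$ because $E_1=E_2$.
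\end{proof}

\subsection{Existence of primitive places}

\begin{proof}[Proof of Theorem \ref{t:primitive}]
Apply Proposition~\ref{p:finite} to $D\times D\subset A\times A$. From its list of pairs $(W,C)$ we form three sets.
\begin{enumerate}[\rm (a)]
\item Let $Y$ be the union of the sets $p_1(C)$ with $W=C$ and of their conjugates over $K$. These are cosets contained in $D$. The irreducible divisor $D$ is not a coset, since it is ample and $n\ge2$. So $Y$ has codimension at least $2$ in $A$.
\item Let $Z_0$ be the union of $D$, of the sets $p_1(C)$ which differ from $A$, and of their conjugates. It is a proper closed subset of $A$.
\item Let $\RR$ be the union of the cosets $C$ with $W\ne C$, $p_1(C)=A$ and $p_2(C)\not\subset D$. By Lemma~\ref{l:correspondence}, they are finite over both factors.
\end{enumerate}

Let $\eta=\eps/4$. Since $A(K)\otimes\R$ has finite dimension, there is an open set $U_1$, relatively compact in $U\setminus T$ and with boundary of measure zero, such that $q_{U_1}\ge(1-\eta)q_U$. By Theorem~\ref{t:gao}, every $P\in A(K)$ outside a proper closed set $Z_\eps\supset Z_0$ satisfies
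\[
\#(I(P)\cap U_1)\ge(1-2\eta)q_U(P),\qquad\#I(P,Y)\le\eta\,q_U(P).
\]
Let $J(P)$ be the set of $t\in U_1$ such that $((P,Q),t)$ is unlikely for $D\times D$ for at least one $Q\in A(K)$ with $\hh(Q)\le\hh(P)$. All these points $(P,Q)$ have coefficients $O(\hh(P)^{1/2}+1)$ in fixed generators of $A(K)^2$. By Theorem~\ref{t:sparse}, used with exponent $1$, we have $\#J(P)\ll\hh(P)^{1/2}+1$. After adding finitely many points to $Z_\eps$, we may assume that $\#J(P)\le\eta\,q_U(P)$. The set
\[
(I(P)\cap U_1)\setminus(I(P,Y)\cup J(P))
\]
then has at least $(1-\eps)q_U(P)$ elements. We claim that each of its elements $t$ is primitive.

Let $Q\in A(K)\setminus D$ satisfy $\hh(Q)\le\hh(P)$ and $t\in I(Q)$. The scheme $\DD\times_B\DD$ is flat over $B$, so it is the closure of $D\times D$. Hence $t\in I((P,Q),D\times D)$. The pair $((P,Q),t)$ is likely because $t\notin J(P)$. Case (i) of Proposition~\ref{p:finite} would give $t\in I(P,Y)$. So $(P,Q)\in C$ for a pair in the list with $W\ne C$. Since $P\notin Z_0$ and $Q\notin D$, we have $p_1(C)=A$ and $p_2(C)\not\subset D$. Thus $(P,Q)\in\RR$, which proves the claim.

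Finally, let $D$ be normal with trivial stabilizer. By Lemma~\ref{l:correspondence}, each coset $C$ in (c) is the graph of an automorphism preserving $D$. If $C\cap A(K)^2$ is Zariski dense in $C$, this automorphism is defined over $K$. Otherwise we add the closure of $p_1(C\cap A(K)^2)$ to $Z_0$ and omit $C$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:vojta}]
Let $w$ be the sum of the degrees over the first factor of the cosets forming $\RR$. Fix $t\in U$, and consider the points of $\Sigma$ for which $t$ is primitive. If $P$ has the largest height among them, then each of them is a point $Q$ with $(P,Q)\in\RR$. So there are at most $w$ of them. Summing over $t$ and applying Theorem~\ref{t:primitive} gives \eqref{e:vojta}.
\end{proof}

\section{Proof of Theorem \ref{t:sum} and Corollary \ref{c:ample}}

\subsection{Irreducible divisors}
For the induction we need a version of Corollary~\ref{c:vojta} which includes elliptic curves.

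\begin{proposition}\label{p:generic}
In Setting \emph{(H)}, suppose that $D$ is geometrically irreducible. There exist a proper closed subset $Z\subset A$ and $m>0$ such that every finite set $\Sigma\subset A(K)\setminus Z$ satisfies
\[
\sum_{P\in\Sigma}\bigl(\hh(P)+1\bigr)\le m\cdot\#\Bigl(U\cap\bigcup_{P\in\Sigma}I(P)\Bigr).
\]
\end{proposition}

\begin{proof}
We put the finitely many points with $\hh(P)<1$ into $Z$, so that it suffices to bound $\sum\hh(P)$. For $n\ge2$, apply Corollary~\ref{c:vojta} with $\eps=1/2$.

Let $n=1$. Then $D$ is a rational point, and after a translation we may suppose that $D=\{0\}$. We may also shrink $U$ to a relatively compact disc in $B\setminus T$. By Theorem~\ref{t:gao} and \eqref{e:upper}, there are $c,c'>0$ such that $\#(I(P)\cap U)\ge3c\,\hh(P)$ for all but finitely many $P$, and $\#I(P)\le c'\hh(P)$ for all nontorsion $P$. Let $e=\#A(K)_{\mathrm{tors}}$ and fix an integer $M\ge c'e^2/c$.

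Write a nontorsion point as $P=aP_0+\theta$, where $a\ge1$, $\theta$ is torsion, and $P_0$ is indivisible modulo torsion. Remove two sets from $I(P)\cap U$.
\begin{enumerate}[\rm (a)]
\item Remove the $t$ for which $((P,Q),t)$ is unlikely for $\{(0,0)\}\subset A\times A$ for some $Q$ with $\hh(Q)\le\hh(P)$. By Theorem~\ref{t:sparse}, there are at most $c\,\hh(P)$ of these once $\hh(P)$ is large.
\item Remove the sets $I(edP_0)$ for the divisors $d$ of $a$ with $a/d>M$. Since $\hh(edP_0)=e^2(d/a)^2\hh(P)$, their total size is at most $c'e^2\hh(P)\sum_{j>M}j^{-2}\le c\,\hh(P)$.
\end{enumerate}
Outside a finite set $Z$, which contains the torsion points, the remaining set $I^*(P)$ has at least $c\,\hh(P)$ elements.

Let $t\in I^*(P)\cap I(Q)$, with $Q$ nontorsion and $\hh(Q)\le\hh(P)$. By (a), the point $(P,Q)$ lies in an abelian subvariety of $A\times A$ of dimension at most $1$. As $A$ is nonisotrivial, $\End(A_{\Kb})=\Z$. So $P$ and $Q$ are linearly dependent, and $Q=bP_0+\theta'$ with $0<|b|\le a$ and $\theta'$ torsion. The sections $eaP_0$ and $ebP_0$ vanish at $t$, hence so does $edP_0$ with $d=\gcd(a,b)$. By (b), we have $a/d\le M$. Thus $b/a$ is a nonzero fraction in $[-1,1]$ with denominator at most $M$, which leaves at most $2M^2e$ possibilities for $Q$.

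Taking $P$ of largest height, we see that each $t$ lies in $I^*(P)$ for at most $2M^2e$ points $P\in\Sigma$. Summing over $t$ completes the proof.
\end{proof}

\subsection{Induction on the dimension}
Put $s=\#(S\cap U)$ and
\[
\Int_U(S)\coloneqq\{P\in A(K)\setminus D\colon I(P)\cap U\subset S\}.
\]
When $s$ is finite, this set contains $\Int(S)$. We prove the upper bounds for $\Int_U(S)$. By the conventions of Section~\ref{s:prelim}, we are free to replace $K$ by a finite extension.

We use the following remark. Let $P_0\in A(K)\setminus D$ and let $H\ne0$ be an abelian subvariety defined over $K$. Then $D'=(D-P_0)\cap H$, with its reduced structure, is an ample divisor on $H$. It satisfies (P) if $D$ does. For $P\in P_0+H(K)$ we have
\begin{equation}\label{e:restrict}
I(P-P_0,D')\subset I(P,D).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:sum}]
We prove \eqref{e:sum} for $\Int_U(S)$ by induction on $n$. After a finite extension, $D$ has a geometrically irreducible component $D_1$. By (P), the stabilizer of $D_1$ is finite, so $D_1$ is ample. Apply Proposition~\ref{p:generic} to $D_1$. The points of $\Int_U(S)$ outside a proper closed set $Z$, which does not depend on $S$, contribute $O(s)$ to the sum.

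By Theorem~\ref{t:ML}, the set $(A(K)\cap Z)\setminus D$ is contained in finitely many cosets $P_i+H_i$ with $P_i\in A(K)\setminus D$ and $\dim H_i<n$. Those of dimension $0$ contribute $O(1)$. On each of the others, \eqref{e:restrict} and the induction hypothesis bound the sum of the numbers $\hh(P-P_i)+1$ by $O(s+1)$. Since $\hh(P)\le2\hh(P-P_i)+2\hh(P_i)$, this proves \eqref{e:sum}. The upper bound for $N_U(s)$ follows from Lemma~\ref{l:count}, applied over the original field.

For the lower bound, note that $A(K)\cap D$ is finite, by (P) and Theorem~\ref{t:ML}. For large $X$, let $S$ be the union of $T$ and of the sets $I(P)$ with $P\notin D$ and $\hh(P)\le X$. By \eqref{e:lattice} and \eqref{e:upper}, we have $\#S\ll X^{1+r/2}$ and $\#\Int(S)\gg X^{r/2}$. It remains to take for $X$ a small multiple of $s^{2/(r+2)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ample}]
We show by induction on $n$ that for every subgroup $\Gamma\subset A(K)$ of rank at most $\rho$,
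\[
\#(\Gamma\cap\Int_U(S))\ll(s+1)^{n\rho/(\rho+2)}.
\]
In this form the statement allows a finite extension of $K$, so we may suppose that all components $D_j$ of $D$ are geometrically irreducible. Let $\pi_j\colon A\to A_j$ be the quotient by the neutral component of the stabilizer of $D_j$. Then $D_j=\pi_j^{-1}(E_j)$, where $E_j\subset A_j$ is geometrically irreducible and ample. Since $\pi_j$ extends to a smooth homomorphism of abelian schemes, $I(\pi_j(P),E_j)\subset I(P)$.

As $D$ is ample, the intersection of the kernels of the $\pi_j$ is finite. Choose at most $n$ indices $j$ for which this intersection is already finite, and let $Z_j\subset A_j$ be given by Proposition~\ref{p:generic} for $E_j$. By that proposition and Lemma~\ref{l:count}, the set $\pi_j(\Gamma\cap\Int_U(S))\setminus Z_j$ has $O((s+1)^{\rho/(\rho+2)})$ elements. This gives the required bound outside $Z=\bigcup\pi_j^{-1}(Z_j)$. By Theorem~\ref{t:ML}, the set $(\Gamma\cap Z)\setminus D$ lies in finitely many proper cosets $P_i+H_i$ with $P_i\in\Gamma\setminus D$. We conclude by \eqref{e:restrict} and the induction hypothesis for the groups $\Gamma\cap H_i$.
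\end{proof}

\section{Proof of Theorem \ref{t:asymptotic} and Corollary \ref{c:locus}}

Assume the hypotheses of Theorem~\ref{t:asymptotic}. Then $r\ge1$ and $A(K)\cap D$ is finite. The divisor $D$ is geometrically irreducible, since it is normal and ample and $n\ge2$. Each $g\in\Aut(A,D)$ extends to the abelian scheme over $B\setminus T$, so that
\begin{equation}\label{e:symmetry}
I(gP)=I(P).
\end{equation}
Let $Z\subset A$ be a proper closed subset. Since $A(K)$ is Zariski dense, $H(K)$ has rank at most $r-1$ for every proper abelian subvariety $H$. By Theorem~\ref{t:ML}, the set $A(K)\cap Z$ therefore lies in finitely many translates of subgroups of rank at most $r-1$. Using Theorem~\ref{t:sum} and Lemma~\ref{l:count} for the second estimate, we obtain
\begin{equation}\label{e:thin}
\#\{P\in A(K)\cap Z\colon\hh(P)\le X\}\ll X^{(r-1)/2},\qquad\#(\Int(S)\cap Z)\ll s^{(r-1)/(r+1)}
\end{equation}
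whenever $X,s\ge1$ and $\#(S\cap U)\le s$.

\begin{proposition}\label{p:union}
Let $q$ be either $q_U$ or $\hh$. Let $S_q(X)$ be the union of the sets $I(P)\cap U$ over all $P\in A(K)\setminus D$ with $q(P)\le X$. Then, as $X\to\infty$,
\[
\#S_q(X)\sim\frac1w\sum_{q(P)\le X}q_U(P).
\]
\end{proposition}

\begin{proof}
Denote the sum by $\Phi(X)$. Comparison with an integral shows that $\Phi(X)$ is asymptotic to a positive constant times $X^{1+r/2}$. Fix $0<\eps<1$. Choose a proper closed set $Z$, stable under $\Aut(A,D)$, which contains the set $Z_\eps$ of Theorem~\ref{t:primitive}, the exceptional sets of Theorem~\ref{t:gao} for $U$ and for $B$, and the fixed points of all nontrivial elements of $\Aut(A,D)$. By \eqref{e:thin} and \eqref{e:upper}, the points of $Z$ contribute $o(\Phi(X))$ both to $\Phi(X)$ and to $\#S_q(X)$. Corollary~\ref{c:vojta} now gives
\[
w\,\#S_q(X)\ge(1-\eps-o(1))\,\Phi(X).
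\]

Conversely, let $P\notin Z$ with $q(P)\le X$. The $w$ points $gP$ are distinct and lie outside $Z$. By \eqref{e:symmetry} and Theorem~\ref{t:gao}, they satisfy $q(gP)\le X'\coloneqq\frac{1+\eps}{1-\eps}X$. So every element of $I(P)\cap U$ lies in $I(Q)$ for at least $w$ points $Q\notin Z$ with $q(Q)\le X'$. Theorem~\ref{t:gao} then gives
\[
w\,\#S_q(X)\le(1+\eps)\,\Phi(X')+o(\Phi(X)).
\]
Letting $\eps\to0$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:locus}]
Take $q=\hh$ in Proposition~\ref{p:union}. The mean value of $q_U$ on the ball $\{\hh\le X\}$ of $A(K)\otimes\R$ is $r\,\nu(U)X/(r+2)$. The result follows from \eqref{e:lattice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:asymptotic}]
Order the points of $A(K)$ by increasing value of $q_U$. By \eqref{e:lattice}, the $j$-th value is asymptotic to $(j/\kappa_U)^{2/r}$. So the sum $\Psi(N)$ of the first $N$ values satisfies
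\begin{equation}\label{e:psi}
\Psi(N)\sim\frac{r}{r+2}\,\kappa_U^{-2/r}N^{(r+2)/r}.
\end{equation}

Fix $0<\eps<1$. Let $\#(S\cap U)\le s$ and put $N=\#(\Int(S)\setminus Z_\eps)$. Corollary~\ref{c:vojta} gives $(1-\eps)\Psi(N)\le ws$. By \eqref{e:psi} and \eqref{e:thin}, it follows that
\[
N_U(s)\le(1+o(1))\,\kappa_U^{2/(r+2)}\Bigl(\frac{r+2}{r}\cdot\frac{ws}{1-\eps}\Bigr)^{r/(r+2)}.
\]

For the opposite inequality, define $X$ by
\[
\frac{r}{r+2}\,\kappa_UX^{1+r/2}=(1-\eps)\,ws,
\]
and let $S=T\cup(B\setminus U)\cup S_{q_U}(X)$. By Proposition~\ref{p:union}, we have $\#(S\cap U)\sim(1-\eps)s$, so $\#(S\cap U)\le s$ for large $s$. Every $P\in A(K)\setminus D$ with $q_U(P)\le X$ belongs to $\Int(S)$. Therefore
\[
N_U(s)\ge(1+o(1))\,\kappa_UX^{r/2}=(1+o(1))\,\kappa_U^{2/(r+2)}\Bigl(\frac{r+2}{r}(1-\eps)\,ws\Bigr)^{r/(r+2)}.
\]
The theorem follows by letting $\eps\to0$.
\end{proof}

\end{document}
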